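\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\pR}{{}^{\mathfrak p}\!R}
\newcommand{\pD}{{}^{\mathfrak p}\!D}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
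\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Betti numbers of multiprojective intersections]{What are the Betti numbers of a general multiprojective intersection?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a subvariety $X$ of a product of projective spaces over any field. A theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang decides, from the dimensions of the projections of $X$, which multidegrees of $X$ are positive. We extend this statement from cohomological degree zero to all degrees. We give a formula for the rank of every monomial in the hyperplane classes on every intersection cohomology group of $X$, in terms of the perverse Betti numbers of the projections. From these numbers and certain Euler characteristics, we also compute all intersection Betti numbers of an intersection of general translates of arbitrary subvarieties. No hypothesis is made on the characteristic, the singularities, or the fibers of the projections.
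\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$, a product $\PP=\PP^{m_1}\times\cdots\times\PP^{m_p}$ of projective spaces over $\kk$, and an equidimensional closed subscheme $X\subseteq\PP$ of dimension $r$. Write $H_j$ for the hyperplane class of the $j$-th factor. For $\bn\in\NN^p$, the monomial $H^\bn=H_1^{n_1}\cdots H_p^{n_p}$ is the class of $\Lambda=\Lambda_1\times\cdots\times\Lambda_p$, where $\Lambda_j\subseteq\PP^{m_j}$ is cut out by $n_j$ general hyperplanes. When $|\bn|=n_1+\cdots+n_p$ equals $r$, the integer $\deg^\bn_\PP(X)=\int_XH^\bn$ is a \emph{multidegree} of $X$.

For $J\subseteq[p]=\{1,\dots,p\}$, put $n(J)=\sum_{j\in J}n_j$ and let $\Pi_J$ be the projection onto $\PP_J=\prod_{j\in J}\PP^{m_j}$. Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite[Theorem A]{CCLMZ} proved that, for irreducible $X$ and $|\bn|=r$,
\begin{equation}\label{eq_criterion}
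\deg^\bn_\PP(X)>0\quad\Longleftrightarrow\quad n(J)\le\dim\Pi_J(X)\ \text{ for all }J\subseteq[p].
\end{equation}
The reducible case follows by adding over the components. Related criteria are due to Debarre \cite{Deb} and to Kaveh and Khovanskii \cite{KaKh}. Later work treats non-standard gradings \cite{CCC}, nef classes \cite{HX}, tropical varieties \cite{CR1}, and the lower coefficients of the Hilbert polynomial \cite{CR2}.

\medskip

The left side of \eqref{eq_criterion} is a statement about cohomology in degree zero. It says that $H^\bn$ does not kill the class $1$, or equivalently that the zeroth Betti number of $X\cap\Lambda$ is positive. In this paper we answer the corresponding questions in all degrees and for all $\bn$.
\begin{itemize}
\item \emph{What is the rank of $H^\bn$ on each cohomology group of $X$? What are the Betti numbers of $X\cap\Lambda$? What happens when $\Lambda$ is replaced by a general translate of an arbitrary subvariety?}
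\end{itemize}

Since $X$ may be singular, we use $\ell$-adic intersection cohomology over an algebraic closure of $\kk$. Thus $\IH^i(X)=H^{i-r}(X,\IC_X)$, where $\IC_X$ is the sum of the intersection complexes of the geometric components of $X$. For smooth $X$ this is ordinary cohomology.

The dimensions in \eqref{eq_criterion} are replaced by the following numbers. A \emph{chain} is a sequence $\fF=(F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_s=[p])$ with $s\ge0$. We call it \emph{grounded} if $F_0=\emptyset$. For $\bt\in\ZZ^s$, we push $\IC_X$ down the tower $\PP_{F_s}\to\cdots\to\PP_{F_0}$ and take one perverse cohomology sheaf at each step:
\[
\cP^\bt_\fF(X)=\pR^{t_1}\Pi_{F_0*}\;\pR^{t_2}\Pi_{F_1*}\cdots\pR^{t_s}\Pi_{F_{s-1}*}\,\IC_X .
\]
If $\fF$ is grounded, this is a vector space, and we call its dimension $b^\bt_\fF(X)$ a \emph{perverse Betti number}. These numbers refine the dimensions of the groups $\IH^i(X)$. In degree $i=0$ they record exactly the dimensions $\dim\Pi_J(X)$ when $X$ is irreducible (Remark \ref{rem_degree_zero}).

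Finally, define $\ZZ$-linear operators $\tau$ and $\sigma$ on $\ZZ[q,q^{-1}]$ by
\[
\tau(q^{-a})=q^{-a}+q^a,\qquad\tau(1)=1,\qquad\tau(q^a)=0\qquad(a>0),
\]
and $\sigma(f)=\tau(f)-\tau(f)|_{q=-1}$. Our first theorem answers the first question.

\begin{headthm}[Theorem \ref{thm_main}, Corollary \ref{cor_main}]\label{thmA}
Let $\kk$ be any field, let $X\subseteq\PP$ be equidimensional of dimension $r$, and let $\bn\in\NN^p$ be arbitrary. Let $\rho_i$ be the rank of $H^\bn\colon\IH^i(X)\to\IH^{i+2|\bn|}(X)$. Then
\[
\sum_i\rho_i\,q^{\,i-r+|\bn|}=\sum_{\fF\ \mathrm{grounded}}(-1)^{p-s}\sum_{\bt\in\ZZ^s}b^\bt_\fF(X)\;\tau\Big(q^{t_s+\nu_s}\,\tau\big(q^{t_{s-1}+\nu_{s-1}}\cdots\tau(q^{t_1+\nu_1})\cdots\big)\Big),
\]
where $\nu_i=n(F_i\setminus F_{i-1})$.
\end{headthm}

When $|\bn|=r$, the left side is the number of geometric components of $X$ whose multidegree of type $\bn$ is positive. We recover \eqref{eq_criterion} from the recursive form of the theorem in Corollary \ref{cor_positive}. In degree zero it is enough to look at one projection at a time. This already fails in degree two, so the towers cannot be avoided (Example \ref{ex_towers}).

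\medskip

The closest earlier results in positive degree are Lefschetz theorems for products of free or nef classes. For smooth complex varieties, Hu, Shang and Xiao \cite{HSX} prove that a product of free classes has the hard Lefschetz property when the associated maps have small enough defect of semismallness. Under related positivity hypotheses, Hu \cite{Hu} describes the kernel in the next degrees, and settles a conjecture of Shenfeld--van Handel and Hu--Xiao on supercritical nef classes. Theorem \ref{thmA} needs no such hypothesis and gives the exact rank in every degree.

\medskip

We now turn to the other two questions. Let $X_1,\dots,X_c\subseteq\PP$ be equidimensional of dimensions $r_1,\dots,r_c$, with $c\ge1$. Let $g_2,\dots,g_c$ be general elements of $\prod_j\mathrm{GL}_{m_j+1}(\overline\kk)$, and put
\[
Y=X_1\cap g_2X_2\cap\cdots\cap g_cX_c\cap\Lambda .
\]
The choice $\bn=0$ is allowed. We use the notation
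\begin{equation}\label{eq_eu}
e_j=(c-1)m_j+n_j,\qquad e(J)=\sum_{j\in J}e_j,\qquad u(J)=q^{e(J)}(1-q^2)^{(c-1)|J|}.
\end{equation}
The scheme $Y$ is empty or of pure dimension $d=r_1+\cdots+r_c-e([p])$. Restriction gives a map $\IH^*(X_1)\otimes\cdots\otimes\IH^*(X_c)\to\IH^*(Y)$ (Lemma \ref{lem_IC}), and we denote its image by $\IH^*_\amb(Y)$.

For a chain $\fF$, a vector $\bt\in\ZZ^s$ and $\varphi\in\{\tau,\sigma\}$, put $u_i=u(F_i\setminus F_{i-1})$ and
\[
[\fF,\bt]_\varphi=\varphi\Big(q^{t_s}u_s\,\varphi\big(q^{t_{s-1}}u_{s-1}\cdots\varphi(q^{t_1}u_1)\cdots\big)\Big).
\]
This is $1$ when $s=0$. With $\Lambda_J=\prod_{j\in J}\Lambda_j$, we also need the Euler characteristics
\[
\chi^\bt_\fF=(-1)^{e(F_0)}\sum_{\bt^1+\cdots+\bt^c=\bt}\chi\Big(\Lambda_{F_0},\ \cP^{\bt^1}_\fF(X_1)\otimes g_{2*}\cP^{\bt^2}_\fF(X_2)\otimes\cdots\otimes g_{c*}\cP^{\bt^c}_\fF(X_c)\Big).
\]
For a grounded chain, $\chi^\bt_\fF$ is the sum of the products $b^{\bt^1}_\fF(X_1)\cdots b^{\bt^c}_\fF(X_c)$. The next result is a B\'ezout theorem for intersection cohomology.

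\begin{headthm}[Theorem \ref{thm_main}, Corollary \ref{cor_main}]\label{thmB}
Over any field, and for arbitrary $X_1,\dots,X_c$ and $\bn$ as above, the following formulas hold:
\begin{align*}
\mathrm{(a)}&&\sum_i\dim\IH^i_\amb(Y)\,q^{\,i-d}&=\sum_{\fF\ \mathrm{grounded}}(-1)^{p-s}\sum_{\bt\in\ZZ^s}\chi^\bt_\fF\,[\fF,\bt]_\tau,\\
\mathrm{(b)}&&\sum_i\dim\IH^i(Y)\,q^{\,i-d}&=\sum_{\fF}(-1)^{p-|F_0|-s}\sum_{\bt\in\ZZ^s}\chi^\bt_\fF\,[\fF,\bt]_\sigma .
\end{align*}
\end{headthm}

Part (a) involves only the perverse Betti numbers of the individual $X_a$, and its case $c=1$ is Theorem \ref{thmA}. Part (b) must use further data, because for $c=1$ and $|\bn|=r$ it counts the points of $X\cap\Lambda$. Over $\CC$, the extra Euler characteristics are integrals of Chern classes attached to the individual $X_a$ (Remark \ref{rem_CSM}). In positive characteristic we do not simplify them further.

\medskip

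The proof rests on an inclusion--exclusion identity over the subsets of $[p]$, valid below the middle degree (Proposition \ref{prop_key}). We apply it to every perverse direct image, and duality supplies the remaining degrees. Several ingredients are borrowed. The use of a torus bundle to turn the diagonal into a linear space is Deligne's; see \cite{FL}. For $c=1$ and $\kk=\CC$, the identity for ranks is a numerical form of the purity theorem of Cattani--Kaplan--Schmid \cite{CKS} and Kashiwara--Kawai \cite{KK}, whose relation to mixed Lefschetz theorems is discussed by Cattani \cite{Cat}. Combining a Lefschetz theorem with duality and an Euler characteristic is the method of Danilov and Khovanskii \cite{DK} in the toric case, and recursions of this shape were studied by Stanley \cite{St}.

\medskip

The paper is arranged as follows. Section \ref{sec_prelim} lists the facts we quote and describes restriction to general intersections. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec_main}. In Section \ref{sec_low} we look at low degrees, where we obtain \eqref{eq_criterion} and a Lefschetz theorem. Section \ref{sec_app} treats flag varieties and the sharpness of the results.

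Here is a first example in which the higher degrees give information about multidegrees.

\begin{example}\label{ex_intro}
Let $X\subset\PP^3\times\PP^5\times\PP^3$ be the variety of complete flags in $\kk^4$, so that $r=6$. Its multidegree is $1$ for the types $(3,2,1)$, $(3,1,2)$, $(2,1,3)$, $(1,2,3)$. It is $2$ for the types $(2,3,1)$, $(2,2,2)$, $(1,4,1)$, $(1,3,2)$, and $0$ otherwise. For $\bn=(2,1,1)$ and $\bn=(2,2,0)$, the matrices $\big(\int_XH^\bn H_iH_j\big)_{i,j}$ are
\[
\begin{pmatrix}0&1&1\\1&2&2\\1&2&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0&1\\0&0&2\\1&2&2\end{pmatrix}.
\]
The criterion \eqref{eq_criterion} locates the zero entries. Theorem \ref{thmA} gives the polynomials $q^{-2}+3+q^2$ and $q^{-2}+2+q^2$, using only the Betti numbers of the projections of $X$. Their middle coefficients are the ranks of the two matrices (see \S\ref{sub_flag}).
\end{example}

\section{Notation and Preliminaries}\label{sec_prelim}

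All statements are geometric, so from now on $\kk$ is algebraically closed. We work with constructible complexes of $\Ql$-sheaves, where $\ell\ne\operatorname{char}\kk$. We write $K|_Z$ for the pullback of $K$ along an evident map from $Z$, and $DK$ for the Verdier dual of $K$. A Laurent polynomial is \emph{palindromic} if it is invariant under $q\mapsto q^{-1}$.

\subsection{Perverse sheaves}

We quote four standard results. In (P3) and (P4), $\kk$ is the algebraic closure of a finite field. A complex is then called \emph{pure} if it comes from a pure complex over a finite subfield, which we enlarge freely.

\begin{enumerate}
\item[(P1)] If $V$ is affine and $K\in\pD^{\ge a}(V)$, then $H^N_c(V,K)=0$ for $N<a$. If $\iota$ is an open immersion, then $R\iota_*$ preserves $\pD^{\ge a}$. If $\pi$ is smooth of relative dimension $b$, then $\pi^*[b]$ preserves perverse sheaves \cite[\S\S4.1--4.2]{BBD}.
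\item[(P2)] For fixed complexes on a scheme of finite type over a variety $S$, the formation of $R\mathcal{H}om$ commutes with passage to the fibers over a dense open subset of $S$ \cite[Th.\ finitude]{SGA}.
\item[(P3)] Intersection complexes are pure. Purity is preserved by external products, smooth pullback, proper direct image and perverse cohomology. Over $\kk$, a pure complex is a direct sum of shifts of simple perverse sheaves \cite[\S\S5.1--5.4]{BBD}.
\item[(P4)] If $K$ is a pure perverse sheaf on a projective variety and $L$ is an ample class, then $L^k\colon H^{-k}(K)\to H^k(K)$ is bijective for all $k\ge0$ \cite[Th\'eor\`eme 5.4.10]{BBD}.
\end{enumerate}

\begin{remark}\label{rem_finite}
Theorems \ref{thmA} and \ref{thmB} involve finitely many complexes, obtained from constant sheaves by the six operations and perverse truncation. The numbers in them are dimensions of cohomology groups and ranks of natural maps. Those that depend on the general choices are generic ranks of sheaves on the parameter space $\bA$ defined below. By the spreading-out procedure of \cite[\S6.1]{BBD}, these numbers do not change under an extension of algebraically closed fields, nor under specialization to a general closed point of a finitely generated ring of definition. We therefore assume, until the end of Section \ref{sec_low}, that $\kk$ is the algebraic closure of a finite field, unless we say otherwise.
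\end{remark}

\subsection{General intersections}

The induction requires arbitrary coefficients, so we adopt the following setup.

\begin{setup}\label{setup}
Fix $c\ge1$ and $\bn\in\NN^p$, and keep the notation \eqref{eq_eu}. Write $\PP^{m_j}=\PP(V_j)$ for the space of lines in a vector space $V_j$. For $J\subseteq[p]$ put $Q_J=\prod_{j\in J}\PP(V_j)^c$. We also write $\Pi_I\colon Q_J\to Q_I$ for the projection when $I\subseteq J$. Let
\[
\bA=\prod_{j=1}^p\operatorname{End}(V_j)^{c-1}\times(V_j^\vee)^{n_j}.
\]
A point $\gamma=(g_{a,j},\lambda_{i,j})$ of $\bA$, where $2\le a\le c$ and $1\le i\le n_j$, defines the closed sets
\[
\Gamma_j=\big\{(x_1,\dots,x_c)\in\PP(V_j)^c\ \big|\ g_{a,j}x_a\subseteq x_1\text{ for all }a,\ \ \lambda_{i,j}(x_1)=0\text{ for all }i\big\}.
\]
Fix $J\subseteq[p]$ and a pure perverse sheaf $K$ on $Q_J$. After a twist, we assume that $K$ has weight zero. For $I\subseteq J$, put $\Gamma_I=\prod_{j\in I}\Gamma_j\times Q_{J\setminus I}$. Let $\cZ_I\subseteq Q_J\times\bA$ be the family of the $\Gamma_I$. Every projection to $\bA$ is denoted by $f$, and we put $\cH^k_I=R^kf_*(K|_{\cZ_I})$.
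\end{setup}

The conditions defining $\cZ_I$ are linear in $\gamma$ and have constant rank $e(I)$. Hence $\cZ_I$ is a vector bundle over $Q_J$, of codimension $e(I)$ in $Q_J\times\bA$. It follows that, for a fixed irreducible closed set $W\subseteq Q_J$ and general $\gamma$,
\begin{equation}\label{eq_dim}
W\cap\Gamma_I\ \text{ is empty or of pure dimension }\dim W-e(I).
\end{equation}
For general $\gamma$, the scheme $\Gamma_I$ is smooth, since $\Gamma_j\cong\Lambda_j$. The stalk of $\cH^k_I$ at $\gamma$ is $H^k(\Gamma_I,K)$.

\begin{lemma}\label{lem_general}
Assume Setup \ref{setup}. There is a dense open set $G\subseteq\bA$ such that the following hold for all $\gamma\in G$ and $I\subseteq J$.
\begin{enumerate}
\item[(i)] The complex $K|_{\Gamma_I}[-e(I)]$ is a pure perverse sheaf. Its dual is $(DK)|_{\Gamma_I}[-e(I)]$, up to a twist.
\item[(ii)] On $G$, the sheaf $\cH^k_I$ is lisse, pure of weight $k$, and geometrically semisimple. The geometric monodromy invariants in $H^k(\Gamma_I,K)$ are the restrictions of the classes in $H^k(Q_J,K)$.
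\item[(iii)] The image of $H^*(Q_J,K)\to H^*(\Gamma_I,K)$ is a direct summand as a graded $H^*(Q_J)$-module. The kernel is the kernel of multiplication by the class $[\Gamma_I]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=e(I)$.

(i) The functor $R\mathcal{H}om(-,\Ql)$ commutes with the smooth pullback to $\cZ_I$. By (P2), it then commutes with restriction to a general fiber of $f$. Therefore
\[
D(K|_{\Gamma_I})=(DK)|_{\Gamma_I}(-e)[-2e].
\]
By \eqref{eq_dim}, both $K|_{\Gamma_I}[-e]$ and its dual satisfy the support condition, so this complex is perverse. Pullback does not raise weights, so $K|_{\Gamma_I}$ and its dual have weights at most zero. Thus $K|_{\Gamma_I}$ is pure of weight zero.

(ii) Shrink $G$ so that all the $\cH^k_I$ are lisse. They have weight $k$ by (i), because $\Gamma_I$ is projective. The map $f\colon\cZ_I\to\bA$ is proper, so by (P3) the complex $Rf_*(K|_{\cZ_I})$ is a sum of shifts of simple perverse sheaves. Remove from $G$ all the supports of these that are different from $\bA$. After shrinking $G$ again, each remaining summand is a shift of an irreducible local system on $G$. This proves semisimplicity.

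A summand whose local system is trivial is a shift of the constant sheaf on $\bA$. Hence every invariant class comes from $H^k(\cZ_I,K)$. This group equals $H^k(Q_J,K)$, because $\cZ_I$ is a vector bundle. Conversely, restricted classes are invariant.

(iii) The ring $H^*(Q_J)$ acts by maps of local systems. It therefore preserves both the trivial isotypic component and the sum of the other isotypic components. This proves the first claim.

Shrink $G$ so that (ii) also holds for $DK$. By (i), cup product gives a perfect, monodromy-invariant pairing of $H^k(\Gamma_I,K)$ with $H^{-k-2e}(\Gamma_I,DK)$. By semisimplicity it is still perfect on the invariants. For $x\in H^k(Q_J,K)$ and $y\in H^{-k-2e}(Q_J,DK)$ we have
\[
\langle x|_{\Gamma_I},\,y|_{\Gamma_I}\rangle=\langle[\Gamma_I]\cdot x,\,y\rangle .
\]
By (ii), the left side vanishes for all $y$ if and only if $x|_{\Gamma_I}=0$. By duality on $Q_J$, the right side vanishes for all $y$ if and only if $[\Gamma_I]\cdot x=0$.
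\end{proof}

The next lemma connects Setup \ref{setup} with the scheme $Y$ of the Introduction. Projection to the first point identifies $\Gamma_{[p]}\cap(X_1\times\cdots\times X_c)$ with $Y$.

\begin{lemma}\label{lem_IC}
Let $J=[p]$ and $K=\IC_{X_1}\boxtimes\cdots\boxtimes\IC_{X_c}$. For general $\gamma$ we have $K|_{\Gamma_{[p]}}[-e([p])]\cong\IC_Y$.
\end{lemma}

\begin{proof}
The complex $K$ is the intersection complex of $X_1\times\cdots\times X_c$. Apply \eqref{eq_dim} to the components of this product, of the singular locus of its reduction, and of the supports of the cohomology sheaves of $K$. We find that $Y$ is empty or of pure dimension $d$, and that the shifted restriction is $\Ql[d]$ on a dense open subset of $Y$. We also find that, for $i>-d$, its $i$-th cohomology sheaf has support of dimension less than $-i$. It is perverse and self-dual by Lemma \ref{lem_general}(i). These properties characterize $\IC_Y$.
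\end{proof}

\begin{definition}\label{def_polys}
Assume Setup \ref{setup}. For $I\subseteq J$ and general $\gamma$, put
\begin{align*}
\beta_I(K)&=\sum_k\dim H^k(\Gamma_I,K)\;q^{k+e(I)},\\
\rho_I(K)&=\sum_k\operatorname{rank}\big(H^k(Q_J,K)\to H^k(\Gamma_I,K)\big)\;q^{k+e(I)}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem_basic}
The Laurent polynomials $\beta_J(K)$ and $\rho_J(K)$ are palindromic. For $I\subseteq J$ we have
\[
\beta_I(K)=\sum_tq^t\,\beta_I\big(\pR^t\Pi_{I*}K\big),\qquad\rho_I(K)=\sum_tq^t\,\rho_I\big(\pR^t\Pi_{I*}K\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem_general}(i) and (P4), the space $H^*(\Gamma_J,K[-e(J)])$ satisfies hard Lefschetz for an ample class of $Q_J$. So does its direct summand from Lemma \ref{lem_general}(iii). This gives the first claim. The second follows from proper base change and the decomposition $R\Pi_{I*}K\cong\bigoplus_t\pR^t\Pi_{I*}K[-t]$ of (P3).
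\end{proof}

\section{A formula for the cohomology of general intersections}\label{sec_main}

This section contains the proofs of Theorems \ref{thmA} and \ref{thmB}. We keep Setup \ref{setup} throughout.

We first replace $\Gamma_j$ by a linear space. Let $M_j=\PP(V_j^{\oplus c})$, and let $T_j\subseteq M_j$ be the open set of points $[v_1:\cdots:v_c]$ with all $v_a\ne0$. The natural map $T_j\to\PP(V_j)^c$ is a torsor under a split torus of rank $c-1$. Let $\bA'\subseteq\bA$ be the open set where all the $g_{a,j}$ are invertible. For $\gamma\in\bA'$, put
\[
E_j=\big\{[v_1:\cdots:v_c]\in M_j\ \big|\ g_{a,j}v_a=v_1\text{ for all }a,\ \ \lambda_{i,j}(v_1)=0\text{ for all }i\big\}.
\]
This linear space is cut out by $N_j=(c-1)(m_j+1)+n_j=e_j+c-1$ equations. It lies in $T_j$ and maps isomorphically onto $\Gamma_j$.

Let $M_J$ and $T_J$ be the products over $j\in J$. Let $\iota\colon T_J\to M_J$ be the inclusion and $\pi\colon T_J\to Q_J$ the projection, and put
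\[
\widetilde K=R\iota_*\pi^*K,\qquad U=\prod_{j\in J}(M_j\setminus E_j).
\]
When $c=1$, we simply have $M_J=T_J=\PP_J$, $E_j=\Lambda_j$ and $\widetilde K=K$.

\begin{lemma}\label{lem_vanishing}
For every $\gamma\in\bA'$ and every $N<|J|-e(J)$, we have $H^N_c(U,\widetilde K)=0$.
\end{lemma}

\begin{proof}
If some $N_j$ is zero, then $U$ is empty. Otherwise $M_j\setminus E_j$ is a union of $N_j$ affine open sets. The \v Cech complex of this cover resolves the constant sheaf on $M_j\setminus E_j$. It lives in degrees $1-N_j,\dots,0$, and its terms are sums of constant sheaves on affine open sets, extended by zero. The external product of these complexes is a resolution of the same kind on $U$, in degrees at least $-\sum_{j\in J}(N_j-1)$.

By (P1), we have $\widetilde K\in\pD^{\ge(c-1)|J|}$. Tensor the resolution with $\widetilde K$ and apply (P1) to each affine open set. This shows that $H^N_c(U,\widetilde K)=0$ for
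\[
N<(c-1)|J|-\sum_{j\in J}(e_j+c-2)=|J|-e(J).\qedhere
\]
\end{proof}

The following proposition is the main step. It uses weights to turn this vanishing into a relation among the partial intersections $\Gamma_I$.

\begin{proposition}\label{prop_key}
Assume Setup \ref{setup} with $J\ne\emptyset$. Then
\[
\sum_{I\subseteq J}(-1)^{|J\setminus I|}u(J\setminus I)\,\beta_I(K)\in\ZZ[q],\qquad
\sum_{I\subseteq J}(-1)^{|J\setminus I|}u(J\setminus I)\,\rho_I(K)\in q\,\ZZ[q].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two spectral sequences.} We work over $\bA'$. For $I\subseteq J$, let $\cE_I\subseteq M_J\times\bA'$ be the family with fibers $\prod_{j\in I}E_j\times M_{J\setminus I}$. Let $\mathcal U$ be the family with fibers $U$, and put $\cC^N=R^Nf_!(\widetilde K|_{\mathcal U})$. By Lemma \ref{lem_vanishing},
\begin{equation}\label{eq_vanishing}
\cC^N=0\qquad\text{for }N<|J|-e(J).
\end{equation}
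The set $\mathcal U$ is the complement of the union of the $\cE_{\{j\}}$. The extension by zero of its constant sheaf therefore has a resolution whose term in degree $a$ is the sum of the constant sheaves on the $\cE_I$ with $|I|=a$. This gives a spectral sequence
\begin{equation}\label{eq_ss}
\mathsf E_1^{a,b}=\bigoplus_{|I|=a}R^bf_*\big(\widetilde K|_{\cE_I}\big)\ \Longrightarrow\ \cC^{a+b},
\end{equation}
whose first differential is an alternating sum of restriction maps.

Next we compute its terms. The variety $\cE_I$ is open in a bundle of affine spaces over $T_I\times M_{J\setminus I}$, so it is smooth over $M_J$. Let $\cE_I^\circ\subseteq\cE_I$ be the preimage of $T_J$. By smooth base change,
\[
Rf_*\big(\widetilde K|_{\cE_I}\big)=Rf_*\big(K|_{\cE^\circ_I}\big).
\]
The map $\pi_I\colon\cE^\circ_I\to\cZ_I$ is a torsor under a split torus of rank $h_I=(c-1)|J\setminus I|$. It is Zariski locally trivial, so the K\"unneth formula gives $R\pi_{I*}(K|_{\cE_I^\circ})=K|_{\cZ_I}\otimes R\pi_{I*}\Ql$. Moreover, $R^i\pi_{I*}\Ql$ is a sum of $\binom{h_I}{i}$ copies of $\Ql(-i)$. Hence there is a second spectral sequence
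\begin{equation}\label{eq_ss2}
\cH^k_I(-i)^{\oplus\binom{h_I}{i}}\ \Longrightarrow\ R^{k+i}f_*\big(\widetilde K|_{\cE_I}\big).
\end{equation}

\emph{Step 2: weights.} Restrict to $G\cap\bA'$, where all these sheaves are lisse, and regard them as sheaves over a finite field. By Lemma \ref{lem_general}(ii), the term $\cH^k_I(-i)$ is pure of weight $\omega=k+2i$. It contributes to $\cC^N$ for
\begin{equation}\label{eq_degree}
N=k+i+|I|=\omega-i+|I|\le\omega+|J|,
\end{equation}
and equality on the right forces $I=J$.

For a simple lisse sheaf, let $\mu$ denote either its rank or the dimension of its geometric invariants. For any lisse sheaf, let $\mu_\omega$ be the sum of the values of $\mu$ on its Jordan--H\"older factors of weight $\omega$. This is additive in exact sequences. By geometric semisimplicity, $\mu_k(\cH^k_I)$ is the rank of $\cH^k_I$, respectively the dimension of its geometric invariants. By Lemma \ref{lem_general}(ii), it is thus the coefficient of $q^{k+e(I)}$ in $\beta_I(K)$, respectively in $\rho_I(K)$.

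The two spectral sequences give
\begin{equation}\label{eq_euler}
\sum_N(-1)^N\mu_\omega(\cC^N)=(-1)^\omega\sum_{I\subseteq J}\sum_i(-1)^{|I|+i}\binom{h_I}{i}\mu_{\omega-2i}\big(\cH^{\omega-2i}_I\big).
\end{equation}
Since $u(J\setminus I)=q^{e(J\setminus I)}(1-q^2)^{h_I}$, the right side is, up to sign, the coefficient of $q^{\omega+e(J)}$ in the first, respectively the second, sum of the proposition.

\emph{Step 3: negative exponents.} Suppose that $\omega<-e(J)$. If $N>\omega+|J|$, then $\mu_\omega(\cC^N)=0$ by \eqref{eq_degree}. If $N\le\omega+|J|$, then $\cC^N=0$ by \eqref{eq_vanishing}. So \eqref{eq_euler} is zero, and both sums lie in $\ZZ[q]$.

\emph{Step 4: the constant term.} Let $\omega=-e(J)$, and let $\mu$ count invariants. As in Step 3, only $N=\omega+|J|$ can contribute to the left side of \eqref{eq_euler}. Since $\cE_J\cong\cZ_J$ over $\bA'$, the last column of \eqref{eq_ss} gives an edge map $\cH^\omega_J\to\cC^N$. By the equality case of \eqref{eq_degree}, its cokernel has no factor of weight $\omega$.

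The edge map kills the image of the first differential. By Lemma \ref{lem_general}(ii), an invariant class in $\cH^\omega_J$ comes from $H^\omega(Q_J,K)$, and hence from $H^\omega(T_J,\pi^*K)=H^\omega(M_J,\widetilde K)$. For any $j\in J$ it is therefore restricted from $\cE_{J\setminus\{j\}}$, so it lies in the image of the first differential. Thus the image of the edge map is a quotient of $\cH^\omega_J$ by a subsheaf containing all the invariants. By semisimplicity, this quotient has no geometrically trivial factor. We conclude that $\mu_\omega(\cC^N)=0$, and so the second sum has no constant term.
\end{proof}

Together with Lemma \ref{lem_basic}, the proposition determines both polynomials.

\begin{theorem}\label{thm_main}
Assume Setup \ref{setup}. If $J=\emptyset$, then $\beta_J(K)=\rho_J(K)=\dim K$. If $J\ne\emptyset$, then
\begin{align*}
\rho_J(K)&=\sum_{I\subsetneq J}\sum_t(-1)^{|J\setminus I|-1}\,\tau\Big(q^t\,u(J\setminus I)\,\rho_I\big(\pR^t\Pi_{I*}K\big)\Big),\\
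\beta_J(K)&=(-1)^{e(J)}\chi(\Gamma_J,K)+\sum_{I\subsetneq J}\sum_t(-1)^{|J\setminus I|-1}\,\sigma\Big(q^t\,u(J\setminus I)\,\beta_I\big(\pR^t\Pi_{I*}K\big)\Big).
\end{align*}
\end{theorem}

\begin{proof}
If $J=\emptyset$, then $Q_J$ is a point and $K$ is a vector space in degree zero. Suppose that $J\ne\emptyset$. The operator $\tau$ kills $q\,\ZZ[q]$ and fixes every palindromic Laurent polynomial. The operator $\sigma$ kills $\ZZ[q]$ and sends a palindromic $h$ to $h-h(-1)$. Apply $\tau$ to the second sum of Proposition \ref{prop_key}, and $\sigma$ to the first. The formulas now follow from Lemma \ref{lem_basic} and the equality $\beta_J(K)|_{q=-1}=(-1)^{e(J)}\chi(\Gamma_J,K)$.
\end{proof}

\begin{corollary}\label{cor_main}
Theorems \ref{thmA} and \ref{thmB} hold.
\end{corollary}

\begin{proof}
Take $J=[p]$ and $K=\IC_{X_1}\boxtimes\cdots\boxtimes\IC_{X_c}$. By Lemma \ref{lem_IC}, the left sides in Theorem \ref{thmB} are $\rho_{[p]}(K)$ and $\beta_{[p]}(K)$.

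The sheaves $\pR^t\Pi_{I*}K$ are again pure and perverse, so we may iterate Theorem \ref{thm_main}. Each resulting term is indexed by a chain $\fF$ and a vector $\bt$. The recursion for $\rho$ stops only at $F_0=\emptyset$. The recursion for $\beta$ may stop at any $F_0$, with an Euler characteristic. The sign of a term is
\[
\prod_{i=1}^s(-1)^{|F_i\setminus F_{i-1}|-1}=(-1)^{p-|F_0|-s}.
\]
By the K\"unneth formula, the perverse sheaf reached on $Q_{F_0}$ is
\[
\bigoplus_{\bt^1+\cdots+\bt^c=\bt}\cP^{\bt^1}_\fF(X_1)\boxtimes\cdots\boxtimes\cP^{\bt^c}_\fF(X_c).
\]
Its Euler characteristic on $\prod_{j\in F_0}\Gamma_j\cong\Lambda_{F_0}$ is $(-1)^{e(F_0)}\chi^\bt_\fF$. This proves Theorem \ref{thmB}.

If $c=1$, then $u(I)=q^{n(I)}$ and $[\Gamma_{[p]}]=H^\bn$. By Lemma \ref{lem_general}(iii), the rank of $H^\bn$ on $\IH^i(X)$ equals $\dim\IH^i_\amb(Y)$. So Theorem \ref{thmA} is a case of Theorem \ref{thmB}(a).
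\end{proof}

\begin{remark}\label{rem_CSM}
Suppose that $\kk=\CC$. For a complex $\cP$, let $c_*(\cP)$ be the Chern--Schwartz--MacPherson class of its stalkwise Euler characteristic. Sch\"urmann \cite{Sch} proved that $c_*(\alpha)\cdot c_*(\alpha')=c(TM)\cdot c_*(\alpha\alpha')$ for functions on a smooth variety $M$ that are constructible for transversal Whitney stratifications. General translates are transversal by Kleiman's theorem \cite{Kl}. Hence the Euler characteristic indexed by $\bt^1,\dots,\bt^c$ in the definition of $\chi^\bt_\fF$ equals
\[
\int_{\PP_{F_0}}\ \prod_{a=1}^cc_*\big(\cP^{\bt^a}_\fF(X_a)\big)\prod_{j\in F_0}\frac{H_j^{n_j}}{(1+H_j)^{n_j+(c-1)(m_j+1)}} .
\]
So over $\CC$ all the intersection Betti numbers of $Y$ are determined by invariants of the separate $X_a$ and their projections.
\end{remark}

\section{Positivity of multidegrees and a Lefschetz theorem}\label{sec_low}

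In this section we read off the low-degree terms of the formulas. We begin with the perverse Betti numbers in degree zero.

\begin{remark}\label{rem_degree_zero}
For a grounded chain $\fF$, repeated use of (P3) gives
\[
\IH^i(X)\cong\bigoplus_{t_1+\cdots+t_s=i-r}\cP^\bt_\fF(X).
\]
Let $X$ be irreducible, and let $\bt$ index the summand $\IH^0(X)$. For each $a$, the class $1$ spans the lowest cohomology group of a pure perverse sheaf on $\PP_{F_a}$, in degree $t_1+\cdots+t_a$. By (P4), the largest power of $\sum_{j\in F_a}H_j$ that does not kill $1$ has exponent $-(t_1+\cdots+t_a)$. This exponent is also $\dim\Pi_{F_a}(X)$. Hence $-t_a$ is the dimension of the general fiber of $\Pi_{F_a}(X)\to\Pi_{F_{a-1}}(X)$.
\end{remark}

The lowest coefficient of the recursion gives the known criterion of \cite{CCLMZ}, together with its version for several subvarieties (compare \cite{Deb}). We did not use either of them above.

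\begin{corollary}\label{cor_positive}
Let $X_1,\dots,X_c$ be irreducible, and put $d(J)=\sum_a\dim\Pi_J(X_a)-e(J)$. Then $Y\ne\emptyset$ if and only if $d(J)\ge0$ for all $J\subseteq[p]$. For $c=1$ and $|\bn|=r$, this is \eqref{eq_criterion}.
\end{corollary}

\begin{proof}
Let $W_J=\prod_a\Pi_J(X_a)\subseteq Q_J$. Put $\varepsilon_J=1$ if $W_J$ meets $\prod_{j\in J}\Gamma_j$ for general $\gamma$, and $\varepsilon_J=0$ otherwise. If $Y\ne\emptyset$, then every $\varepsilon_J$ is $1$, and so $d(J)\ge0$ by \eqref{eq_dim}.

Conversely, assume the inequalities. We prove that $\varepsilon_J=1$ by induction on $|J|$, starting from $\varepsilon_\emptyset=1$. Let $J\neq\emptyset$ and $K=\IC_{W_J}$. The lowest cohomology group of $K$ is spanned by $1$. This class has nonzero restriction to $\Gamma_I$ exactly when $\Gamma_I$ meets $W_J$, that is, when $\varepsilon_I=1$. Therefore
\[
u(J\setminus I)\,\rho_I(K)=\varepsilon_I\,q^{-d(J)}+\text{higher terms}.
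\]
Since $d(J)\ge0$, Proposition \ref{prop_key} gives $\sum_{I\subseteq J}(-1)^{|I|}\varepsilon_I=0$. By induction $\varepsilon_I=1$ for all $I\subsetneq J$, and so $\varepsilon_J=1$.
\end{proof}

The same argument gives a range in which the Euler characteristics of Theorem \ref{thmB}(b) are not needed. Let $-\delta_a(J)$ be the least $t$ with $\pR^t\Pi_{J*}\IC_{X_a}\ne0$. By \cite[\S4.2]{BBD}, the number $\delta_a(J)$ is at most the largest dimension of a fiber of $X_a\to\PP_J$.

\begin{corollary}\label{cor_lefschetz}
Suppose that $i<\sum_a\big(r_a-\delta_a(J)\big)-e(J)$ for every nonempty $J\subseteq[p]$. Then $\IH^i(Y)=\IH^i_\amb(Y)$.
\end{corollary}

\begin{proof}
In Setup \ref{setup}, assume $K\ne0$, and let $t_I(K)$ be the least $t$ with $\pR^t\Pi_{I*}K\ne0$. We claim that every exponent occurring in $\beta_J(K)-\rho_J(K)$ is at least
\[
\min_{\emptyset\ne I\subseteq J}\big(e(J\setminus I)+t_I(K)\big).
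\]
For $J=\emptyset$ the difference is zero. For $J\ne\emptyset$ the choice $I=J$ shows that the minimum is at most zero, so only negative exponents matter. In negative degrees, Proposition \ref{prop_key} and Lemma \ref{lem_basic} express $\beta_J(K)-\rho_J(K)$ as a signed sum of the terms
\[
q^t\,u(J\setminus I)\,(\beta_I-\rho_I)\big(\pR^t\Pi_{I*}K\big),\qquad I\subsetneq J.
\]
By (P3), we have $t+t_{I'}(\pR^t\Pi_{I*}K)\ge t_{I'}(K)$ for $I'\subseteq I$. The claim follows by induction on $|J|$.

Now take $J=[p]$ and $K=\IC_{X_1}\boxtimes\cdots\boxtimes\IC_{X_c}$, so that $t_I(K)=-\sum_a\delta_a(I)$. The hypothesis says that $i-d$ is smaller than the minimum.
\end{proof}

\section{Applications}\label{sec_app}

\subsection{Flag varieties}\label{sub_flag}

Let $X$ be the variety of complete flags in $\kk^{p+1}$, embedded in $\PP$ by the $p$ Pl\"ucker maps. Its positive multidegrees are studied in \cite[\S6.2]{CCLMZ}. For $\bn\in\NN^p$ and $0\le i\le r-|\bn|$, consider the matrix of multidegrees
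\[
C_i(\bn)=\big(\deg_\PP^{\bn+\mathbf a+\mathbf b}(X)\big),\qquad\mathbf a,\mathbf b\in\NN^p,\quad|\mathbf a|=i,\quad|\mathbf b|=r-|\bn|-i .
\]
We can compute the ranks of all these matrices without knowing their entries.

The image $\Pi_J(X)$ is a partial flag variety $\Fl_J$. Its Poincar\'e polynomial $P_J=\sum_i\dim H^{2i}(\Fl_J)\,x^i$ is a Gaussian multinomial coefficient. Put $d(J)=\dim\Fl_J-n(J)$.

\begin{proposition}\label{prop_flag}
Define polynomials $R_J\in\ZZ[x]$ as follows. Put $R_\emptyset=1$, and put $R_J=0$ if $d(J)<0$. In the other cases, let $R_J$ be the unique polynomial with $x^{d(J)}R_J(1/x)=R_J(x)$ that agrees with
\[
\sum_{I\subsetneq J}(-1)^{|J\setminus I|-1}\,\frac{P_J}{P_I}\,R_I
\]
in all degrees at most $d(J)/2$. Then $R_{[p]}=\sum_i\operatorname{rank}C_i(\bn)\,x^i$.
\end{proposition}

\begin{proof}
The map $\Fl_J\to\Fl_I$ is a tower of Grassmann bundles. Hence $R\Pi_{I*}\IC_{\Fl_J}$ is a sum of shifts of $\IC_{\Fl_I}$, with multiplicities given by $P_J/P_I$. By Theorem \ref{thm_main} with $c=1$ and induction on $|J|$, we get $\rho_J(\IC_{\Fl_J})=q^{-d(J)}R_J(q^2)$. The ring $H^*(X)$ is generated by $H_1,\dots,H_p$ and satisfies Poincar\'e duality. Therefore the rank of $H^\bn$ on $H^{2i}(X)$ is the rank of $C_i(\bn)$.
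\end{proof}

For $p=3$ and $\bn=(2,1,1)$, the recursion gives $R_{\{1,2\}}=R_{\{1,3\}}=1+2x+x^2$ and $R_{\{2,3\}}=1+2x+2x^2+x^3$, and then $R_{[3]}=1+3x+x^2$. For $\bn=(2,2,0)$ it gives $R_{\{1,2\}}=1+x$ and $R_{[3]}=1+2x+x^2$. These are the values in Example \ref{ex_intro}.

\begin{example}
To illustrate Theorem \ref{thmB}, let $\kk=\CC$, $c=2$ and $\bn=0$, and let $X_1=X_2\subset\PP^2\times\PP^2$ be the flag variety of $\CC^3$. Put $x=q^2$. Then $u(\{j\})=x(1-x)$, and for $K=\IC_{X_1}\boxtimes\IC_{X_2}$ we have
\[
\beta_\emptyset=\rho_\emptyset=x^{-3}(1+x)^2(1+x+x^2)^2,\qquad\beta_{\{j\}}=\rho_{\{j\}}=x^{-2}(1+x)^2(1+x+x^2).
\]
The signed sum over the proper subsets of $\{1,2\}$ is $x^{-1}+2$ plus terms of positive degree. So $\rho_{[2]}=x^{-1}+2+x$. Remark \ref{rem_CSM} gives $\chi(Y)=6$, and so $\beta_{[2]}=6+\sigma(x^{-1})=x^{-1}+4+x$. Indeed, $Y$ is a del Pezzo surface of degree six, and $\IH^2_\amb(Y)$ is spanned by $H_1$ and $H_2$.
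\end{example}

\subsection{Sharpness}

The criterion \eqref{eq_criterion} uses each projection separately. One might hope that the ranks in Theorem \ref{thmA} are likewise determined by the grounded chains with $s\le2$. This is false, even for smooth irreducible varieties.

\begin{example}\label{ex_towers}
On $S=\PP^1\times\PP^1$, let $\phi$ be the class of a fiber of the first projection, and let $h$ be the Segre class. For $\alpha,\alpha'\in\{0,\phi,h\}$, let $S(\alpha,\alpha')$ be a general translate of a copy of $S$ embedded in $W=(\PP^3)^3$ by the classes $\alpha,\alpha',h$. Let $X$ and $X'$ be the blow-ups of $W$ along the disjoint unions
\[
S(0,h)\sqcup S(\phi,\phi)\qquad\text{and}\qquad S(0,\phi)\sqcup S(\phi,h),
\]
respectively. Embed each of them in $\PP^3\times\PP^3\times\PP^N$ by the first two projections of $W$ and a very ample line bundle. If $Z$ is the center, then the cohomology of the blow-up, as a graded module over $\Ql[H_1,H_2]$, is
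\[
H^*(W)\oplus\bigoplus_{i=1}^6H^*(Z)[-2i].
\]

By (P3) and (P4), the perverse Betti numbers of a chain $\emptyset\subsetneq J\subsetneq[3]$ are determined by the graded Jordan type of $\sum_{j\in J}H_j$. On the two components of the center, $H_1$ restricts to $0$ and $\phi$ in both cases. Each of $H_2$ and $H_1+H_2$ restricts, in both cases, to one ample class and one positive multiple of $\phi$. If $3\in J$, then $\Pi_J$ is an embedding on the blow-up, and the numbers are its ordinary Betti numbers. So $X$ and $X'$ have the same perverse Betti numbers for all grounded chains with $s\le2$.

However, $H_1H_2$ is zero on both components of the first center and nonzero on $S(\phi,h)$. Its rank on $H^2(X')$ is therefore one more than its rank on $H^2(X)$.
\end{example}

\begin{remark}
The projective factors cannot be replaced by arbitrary Grassmannians. The planes in the two families on $\mathrm{Gr}(2,4)$ have the same Betti numbers. Two general planes from the same family meet, while two general planes from different families do not.
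\end{remark}

\end{document}
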